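\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\et}{\mathit{et}}
\newcommand{\ressum}{\sideset{}{'}\bigoplus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
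\newtheorem{proposition}[theorem]{Proposition}

\title{\bf\boldmath On the $K(\pi,1)$-property for rings of integers\\ and thin sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be a number field and $p$ a prime number. By work of Schmidt, an open subscheme of $\Spec(\O_k)$ becomes a $K(\pi,1)$ for odd $p$ after the removal of finitely many primes taken from a prescribed set $T$ of density one. We show, for all $k$ and all $p$, that $T$ may be any set of primes of norm $\equiv 1 \bmod p$ whose counting function is not $O(x^{1-1/p^2})$. Under the generalized Riemann hypothesis the exponent drops to $1/2$, and we show that $1/2$ is best possible for odd $p$. We also prove that $\Spec(\O_k)\sm V(\m)$ is a $K(\pi,1)$ for $p$ for a set of ideals $\m$ of density one.
\end{abstract}

\section{Introduction}

Let $p$ be a prime number. A connected noetherian scheme $Y$ is a \emph{$K(\pi,1)$ for $p$} if its mod $p$ cohomology is that of the maximal pro-$p$ quotient of its fundamental group, that is, if the edge maps
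\[
\phi_i\colon H^i(\pi_1(Y)(p),\F_p)\longrightarrow H^i_\et(Y,\F_p)
\]
are bijective for all $i\geq 0$. Let $k$ be a number field and $X=\Spec(\O_k)$. Removing from $X$ a prime $\p\nmid p$ with $N\p\not\equiv 1\bmod p$ has no influence on this property (\cite{S1}, Lemma~4.1). We therefore measure a set $T$ of primes of $k$ by
\[
\pi_T(x)=\#\{\p\in T \mid N\p\leq x,\ N\p\equiv 1\bmod p\}.
\]

\begin{theorem}\label{main}
Let $k$ be any number field and $p$ any prime number. Assume that
\begin{itemize}
\item[\rm (a)] $\theta=1-1/p^2$, or
\item[\rm (b)] $1/2\leq\theta<1$, and the Dedekind zeta functions of the finite extensions of $k$ have no zeros of real part greater than $\theta$.
\end{itemize}
Let $T$ be a set of primes of $k$ with
\[
\limsup_{x\to\infty}\ \pi_T(x)/x^{\theta}=\infty .
\]
Then for every finite set $S$ of primes of $k$ there is a finite subset $T_1\subset T$ such that $X\sm(S\cup T_1)$ is a $K(\pi,1)$ for $p$.
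\end{theorem}

\noindent
{\bf Remarks.} 1. For $T$ of Dirichlet density one, this is Theorem~1.1 of Schmidt's paper \cite{S2}, where it is assumed that $\zeta_p\notin k$ and that $p$ does not divide the class number. These assumptions were removed for odd $p$ in \cite{S3}, and Labute and Min\'a\v{c} \cite{LM} supplied the missing ingredient for $p=2$ and totally imaginary $k$. Theorem~\ref{main} includes the case of $p=2$ and a field with real places, so it contains the conjecture in Remark~2 of the introduction of \cite{S2} in full.

\smallskip\noindent
2. No assumption is made on the distribution of $T$ among Chebotarev classes. Case (a) is unconditional. It covers every set of positive upper density in $k(\mu_p)$, for instance the rational primes $\equiv 3\bmod 4$ when $p=2$, and it reaches far into density zero.

\smallskip\noindent
3. The theorem does not extend to all sets with $\pi_T(x)\to\infty$. For every odd $p$ there is a counterexample with $\pi_T(x)\asymp x^{1/2}/\log x$ (Proposition~\ref{counter}). Thus, for odd $p$, case (b) with $\theta=1/2$ is optimal up to a factor $\log x$. We reach this exponent only under the generalized Riemann hypothesis. Zero-free half-planes for Dirichlet and Hecke $L$-functions have recently been announced (see \cite{OA}, \cite{Liu}). Any such half-plane valid for all number fields can be inserted in (b), but nothing below depends on these preprints.

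\bigskip
We write $k_S(p)$ for the maximal $p$-extension of $k$ unramified outside $S$, and $G_S(p)$ for its Galois group. The local statement of \cite{S2}, Theorem~1.2, also survives the passage to thin sets.

\begin{theorem}\label{extra}
In Theorem~\ref{main} one can achieve in addition that
\begin{itemize}
\item[\rm (i)] all primes in $T_1$ have degree one and norm $\equiv 1\bmod p$,
\item[\rm (ii)] $(k_{S\cup T_1}(p))_\p=k_\p(p)$ for every $\p\in S\cup T_1$,
\item[\rm (iii)] $\#T_1\leq C(\#S+1)$, where $C$ depends on $k$ and $p$ but not on $T$.
\end{itemize}
\end{theorem}

Suppose that $p$ is odd or $k$ is totally imaginary. Then $G_{S\cup T_1}(p)$ has cohomological dimension~$2$, and by \cite{S2}, Theorems~3.1 and 3.3, it is a duality group if $\zeta_p\in k_\p$ for all $\p\in S$.

The same construction shows that usually no auxiliary primes are needed at all.

\begin{theorem}\label{generic}
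Let $k$ be any number field and $p$ any prime number. Order the nonzero ideals $\m\subset\O_k$ by their norm. Then $X\sm V(\m)$ is a $K(\pi,1)$ for $p$ for a set of $\m$ of natural density one. In particular, $\Spec(\Z[1/N])$ is a $K(\pi,1)$ for $p$ for a set of positive integers $N$ of density one.
\end{theorem}

The first tame examples of cohomological dimension~$2$ are due to Labute \cite{La}. Forr\'e and G\"artner \cite{FG} and Feuerpfeil, Hamza and Lim \cite{FHL} have reduced the number of auxiliary primes. In these papers, as in \cite{S1,S2,S3,LM}, the primes are found by Chebotarev's theorem in classes which a given set of positive density may well avoid. Ivanov \cite{Iv} proved $K(\pi,1)$-theorems for the complements of certain sets of small positive density, but there infinitely many primes are removed.

From \cite{S3} we take the idea of first requiring the primes of $S$ to split completely, and we rely on the cup product criterion for mildness of Labute, Schmidt and Labute--Min\'a\v{c}. What is new is that all our auxiliary primes have one and the same, arbitrary, Frobenius element in the governing field. The Shafarevich group then cannot be killed, and we fill it with cup products instead. These are computed by triple symbols in the style of R\'edei (cf.\ \cite{Mo}). The symbols are equidistributed in every large set of primes, by the classical combination of H\"older's inequality with the large sieve (see \cite{FIMR}, \cite{KR} for related bilinear estimates). Theorem~\ref{generic} uses in addition an inequality of Ihara \cite{Ih}.

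\section{Aspherical sets of primes}

The coefficients $\F_p$ are omitted from the notation. We put $\delta=1$ if $\mu_p\subset k$ and $\delta=0$ otherwise. We fix a finite set $\Sigma$ of places of $k$ which contains the archimedean places and the primes above $p$ and satisfies $\Pic(X\sm\Sigma)=0$. Put
\[
E=\O_{k,\Sigma}^\times/p,\qquad P=\{\q\notin\Sigma\mid N\q\equiv 1\bmod p\}.
\]
Thus $\dim E=\#\Sigma-1+\delta$. For each place $v$ we choose a prolongation to $\bar k$, with decomposition group $G_v\subset G_k$.

Let $Q\subset P$ be finite and nonempty. Put $\cG=\pi_1(X\sm(\Sigma\cup Q))$. Let $K=k_Q^\Sigma(p)$ be the maximal $p$-extension of $k$ unramified outside $Q$ in which all places of $\Sigma$ split completely, and put $G=\Gal(K|k)$. We denote by $I$ the $G$-module of continuous functions $G\to\F_p$.

Let $M$ be a discrete $\F_p[G]$-module. For $v\in\Sigma$ the group $G_v$ acts trivially on $M$, so $C^0(G_v,M)$ is a subcomplex of the complex $C^\bullet(G_v,M)$ of continuous inhomogeneous cochains. Let $\cH^i(M)=\cH^i_Q(M)$ be the cohomology of the mapping fibre of
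\[
C^\bullet(\cG,M)\longrightarrow\bigoplus_{v\in\Sigma}C^\bullet(G_v,M)/C^0(G_v,M).
\]
This is a version of the cohomology of marked curves \cite{S3} in which the real places are marked too. It is a $\delta$-functor which commutes with direct limits. We have $\cH^0(M)=M^G$ and an exact sequence
\begin{equation}\label{les}
0\to\cH^1(M)\to H^1(\cG,M)\to\bigoplus_{v\in\Sigma}H^1(G_v,M)\to\cH^2(M)\to H^2(\cG,M)\to\cdots.
\end{equation}
As group cohomology is universal, there is a morphism of $\delta$-functors $\varphi^i\colon H^i(G,M)\to\cH^i(M)$ extending the identity in degree zero.

\begin{lemma}\label{dim}
The map $\varphi^1$ is bijective, $\varphi^2$ is injective, and $\cH^i=0$ for $i\geq3$. With $E_Q=\ker(E\to\prod_{\q\in Q}k_\q^\times/p)$, we have
\[
h:=\dim\cH^2(\F_p)=\dim E_Q+\#Q-\delta>0 .
\]
\end{lemma}

\begin{proof}
A class in $\cH^1(M)$ is given by a cocycle on $\cG$ vanishing on the $G_v$, $v\in\Sigma$. The associated homomorphism $\cG\to M\rtimes G$ has pro-$p$ image and kills these groups, so it factors through $G$. Hence $\varphi^1$ is bijective, and $\varphi^2$ is injective by dimension shifting.

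We now apply the Poitou--Tate theorems (\cite{NSW}, 8.6.7 and 8.6.10). The map $H^i(\cG)\to\bigoplus_{v\in\Sigma}H^i(G_v)$ is bijective for $i\geq 3$. For $i=2$ it is surjective because $Q\neq\varnothing$. Hence $\cH^i(\F_p)=0$ for $i\geq3$, and d\'evissage gives the same for all $M$. Let $E'\subset E_Q$ be the group of classes in $H^1(\cG,\mu_p)$ which are trivial at all places of $\Sigma\cup Q$. For $i=2$ the kernel of the above map has dimension $\dim E'+\#Q-\delta$. For $i=1$ its cokernel is dual to $E_Q/E'$. This gives the formula for $h$. Finally, $h\geq\dim E-\delta=\#\Sigma-1>0$.
\end{proof}

We call $Q$ \emph{aspherical} if $\cH^2_Q(I)=0$. In this case $\cH^\bullet$ is effaceable, so all $\varphi^i$ are isomorphisms and $\cd G=2$. In particular, $G$ is infinite and torsion-free. Moreover, \eqref{les}, Shapiro's lemma and \cite{Mi}, II, Proposition~2.9, show that restriction gives isomorphisms
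\begin{equation}\label{res}
H^i_\et\big((X\sm(\Sigma\cup Q))_K\big)\stackrel{\sim}{\longrightarrow}\ressum_{w\in\Sigma(K)}H^i(K_w),\qquad i\geq 1.
\end{equation}
Here the subscript $K$ means normalization in $K$, and $\bigoplus'$ is the direct limit of the corresponding sums over the finite subextensions of $K|k$.

\begin{proposition}\label{unmark}
Let $Q$ be aspherical and let $S\subset\Sigma$ be a set of nonarchimedean primes. Then $Y=X\sm(S\cup Q)$ is a $K(\pi,1)$ for $p$, and $(k_{S\cup Q}(p))_\p=k_\p(p)$ for all $\p\in S$.
\end{proposition}

\begin{proof}
For $w\in\Sigma(K)$, let $Y_w=\Spec(K_w)$ if $w$ is archimedean or lies above $S$, and let $Y_w$ be the spectrum of the ring of integers of $K_w$ otherwise. Each $K_w$ is a completion of $k$, and each $Y_w$ is a $K(\pi,1)$ for $p$ (see \cite{NSW}, VII \S5, for $p$-adic and $\ell$-adic fields). Excision gives a Mayer--Vietoris sequence
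\[
\cdots\to H^i_\et(Y_K)\to H^i_\et\big((X\sm(\Sigma\cup Q))_K\big)\oplus\ressum_w H^i_\et(Y_w)\to\ressum_w H^i(K_w)\to\cdots.
\]
The right hand map is onto for $i=0$. By \eqref{res}, we obtain $H^i_\et(Y_K)\cong\bigoplus'_wH^i_\et(Y_w)$ for $i\geq1$.

Let $\mathcal F$ be the free pro-$p$ product of the groups $\pi_1(Y_w)(p)$, which form a constant bundle over the places above any given $v\in\Sigma$. A continuous section of $\pi_1(Y)(p)\to G$ provides a continuous choice of decomposition groups, hence a homomorphism $\mathcal F\to\pi_1(Y_K)(p)$. By the computation of the cohomology of free products (\cite{NSW}, IV \S3), it induces the composite
\[
H^i(\pi_1(Y_K)(p))\stackrel{\phi_i}{\longrightarrow}H^i_\et(Y_K)\cong\ressum_wH^i_\et(Y_w)\cong H^i(\mathcal F),\qquad i\geq 1.
\]
The map $\phi_1$ is always bijective and $\phi_2$ is always injective. So $\mathcal F\to\pi_1(Y_K)(p)$ is an isomorphism (\cite{NSW}, 1.6.15), and then all $\phi_i$ are isomorphisms. The $K(\pi,1)$-property means that the universal pro-$p$ covering has no higher cohomology (\cite{S3}, Lemma~2.2 and Remark~2.4). It therefore passes from $Y_K$ to $Y$.

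The group $\Gal(k_{S\cup Q}(p)|K)$ is the quotient of $\mathcal F$ by the closed normal subgroup generated by the archimedean factors. The other factors inject into this quotient, which proves the last assertion.
\end{proof}

We shall use the following theorem (\cite{La}, \cite{S1} for odd $p$; \cite{LM}, Theorem~1.1, for all $p$). \emph{Let $H$ be a finitely generated pro-$p$ group with $H^2(H)\neq0$. If there is a subspace $V\subset H^1(H)$ with $V\cup V=0$ and $V\cup H^1(H)=H^2(H)$, then $H$ is mild, and hence $\cd H=2$.} Here the cup product of two subspaces means the span of the products.

If $p=2$ and all primes of $Q$ have norm $\equiv3\bmod 4$, then no nonzero element of $H^1(G)$ has square zero. We therefore need a variant.

\begin{proposition}\label{crit}
Let $V\subset H^1(G)$ be a subspace and $\chi_0\in H^1(G)$, where $\chi_0=0$ if $p$ is odd. Put $U=\{\psi\in H^1(G)\mid\chi_0\cup\psi=0\}$ and assume that
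\[
\dim(V\cup U)\geq h\qquad\text{and}\qquad V\cup V\subset\chi_0\cup H^1(G).
\]
Then $Q$ is aspherical.
\end{proposition}

\begin{proof}
Put $H=\ker\chi_0$, $M=\Coind_H^G\F_p$ and
\[
W=\res(V)\cup H^1(H)\subset H^2(H)=H^2(G,M).
\]
We claim that $\varphi^2(W)=\cH^2(M)$. For $\chi_0=0$ this follows from Lemma~\ref{dim}. Otherwise $p=2$, and $G/H=\{1,\gamma\}$ acts on $M$ by translation. Since $\cH^2$ is right exact,
\[
\cH^2(M)/(\gamma-1)\cH^2(M)\cong\cH^2(\F_2).
\]
On group cohomology, $M\to\F_2$ induces the corestriction. The long exact sequence of $0\to\F_2\to M\to\F_2\to0$ shows that $U$ is the corestriction of $H^1(H)$. So the corestriction of $W$ is $V\cup U$, which maps onto $\cH^2(\F_2)$. As $W$ is stable under $\gamma$, Nakayama's lemma proves the claim.

Since $\varphi^2$ is injective, we get $W=H^2(H)\cong\cH^2(M)\neq 0$. The second assumption gives $\res(V)\cup\res(V)=0$. Hence $\cd H=2$, and all $\varphi^i$ are bijective for $M$. By d\'evissage they are bijective for every module coinduced from $H$, in particular for $I$.
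\end{proof}

\section{Symbols and cup products}

We fix a generator of $\mu_p$ and use it to identify $\mu_p$ with $\F_p$ as a $G_{k(\mu_p)}$-module. Elements of $k^\times/p$ are represented by Kummer cocycles, chosen linearly; their restrictions to $G_{k(\mu_p)}$ do not depend on this choice. For $\p\notin\Sigma$ let $s_\p$ be a generator of $\p\O_{k,\Sigma}$. For $\q\in P$ let $F_\q\in G_\q\subset G_{k(\mu_p)}$ be a Frobenius element. Class field theory gives
\begin{equation}\label{cft}
\Gal(k_Q^\Sigma(p)|k)^{\mathrm{ab}}/p\ \cong\ \coker\big(E\to\F_p^Q,\ a\mapsto(a(F_\q))_{\q\in Q}\big).
\end{equation}
The inertia groups are the images of the coordinate axes, and the Frobenius element of $\p\notin\Sigma\cup Q$ is, up to sign, the class of $(s_\p(F_\q))_{\q\in Q}$.

The \emph{type} of $\q\in P$ is the linear form $a\mapsto a(F_\q)$ on $E$. Fix a linear form $\lambda$ on $E$, let $P_\lambda$ be the set of primes of type $\lambda$, and put $E_0=\ker\lambda$. Every $a\in E_0$ vanishes identically on $G_\q$ for $\q\in P_\lambda$, and $E_Q=E_0$ for all nonempty $Q\subset P_\lambda$.

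By a \emph{pair} we mean an ordered pair $R=(\fr,\fr')$ of distinct primes in $P_\lambda$. Put $\cG_R=\pi_1(X\sm(\Sigma\cup R))$. By \eqref{cft}, the difference of the two coordinates defines a character $\chi_R\colon\cG_R\to\F_p$ which is trivial at $\Sigma$ and ramified at both $\fr$ and $\fr'$. For $\p\in P\sm R$ we have
\begin{equation}\label{link}
\chi_R(F_\p)=0\iff s_\p(F_\fr)=s_\p(F_{\fr'}).
\end{equation}
If $\delta=1$, then $\chi_R$ is itself a Kummer class, and therefore
\begin{equation}\label{kummer}
s_{\fr'}\in E+\F_p\,s_\fr+\F_p\,\chi_R\qquad(\delta=1).
\end{equation}
We put $R^\circ=\{\fr\}$ if $\delta=1$, and $R^\circ=\{\fr,\fr'\}$ if $\delta=0$.

For $a\in E_0$ the class $a\cup\chi_R\in H^2(\cG_R,\mu_p)$ is trivial at all places of $\Sigma\cup R$. It vanishes, by the Hasse principle for the Brauer group and because $\Pic(X\sm(\Sigma\cup R))=0$. We choose cochains $e_{R,a}\in C^1(\cG_R,\mu_p)$, linear in $a$, with $de_{R,a}=a\cup\chi_R$. Thus
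\begin{equation}\label{cochain}
e_{R,a}(gg')=e_{R,a}(g)+e_{R,a}(g')-a(g)\chi_R(g')\qquad\text{for }g,g'\in G_{k(\mu_p)}.
\end{equation}
In particular, $e_{R,a}$ is a homomorphism on the absolute Galois group of $L_a=k(\mu_p,\sqrt[p]{a})$, and hence on $G_\q$ for every $\q\in P_\lambda$.

Fix a basis $\mathcal B$ of $E_0$ and put $d=3-\delta+\dim E_0\leq\#\Sigma+2$. For $\q\in P_\lambda\sm R$ we define the \emph{symbol}
\[
[R,\q]=\Big(\chi_R(F_\q),\ \big(s_\p(F_\q)\big)_{\p\in R^\circ},\ \big(e_{R,a}(F_\q)\big)_{a\in\mathcal B}\Big)\in\F_p^d .
\]
A linear form $t$ on $\F_p^d$ is a triple $(w,u,a)\in\F_p\times\F_p^{2-\delta}\times E_0$. We have $t([R,\q])=f_{R,t}(F_\q)$, where
\[
f_{R,t}=w\chi_R+\sum_{\p\in R^\circ}u_\p s_\p+e_{R,a}.
\]

\begin{lemma}\label{ram}
Let $t=(w,u,a)\neq0$. The character $f_{R,t}$ of $G_{L_a}$ is unramified outside $\Sigma\cup R$ and ramified at some prime above $R$. If $a\neq0$, it is ramified at a prime above $\fr$ and at a prime above $\fr'$.
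\end{lemma}

\begin{proof}
Write $f=f_{R,t}$. It is unramified outside $\Sigma\cup R$ by construction. Let $\tau$ be an element of the inertia group of $\fr$ or of $\fr'$ with $\chi_R(\tau)\neq0$. All conjugates of $\tau$ lie in $G_{L_a}$.

If $a\neq0$, choose $\sigma\in G_{k(\mu_p)}$ with $a(\sigma)\neq0$. Applying \eqref{cochain} to $\sigma\tau=(\sigma\tau\sigma^{-1})\sigma$, we find
\[
f(\sigma\tau\sigma^{-1})-f(\tau)=-a(\sigma)\chi_R(\tau)\neq0 .
\]
This proves the last assertion. Now let $a=0$. The case $w=0$ is clear, so let $w\neq0$. If $\delta=1$, then $f$ is ramified at $\fr'$. If $\delta=0$, choose $\sigma\in G_k$ acting on $\mu_p$ by a scalar $\kappa\neq1$. Then $f(\sigma\tau\sigma^{-1})-\kappa f(\tau)=(1-\kappa)w\chi_R(\tau)\neq0$.
\end{proof}

For odd $p$ put $m=2$ and $\Omega=\F_p^2$. For $p=2$ put $m=4$ and let $\Omega\subset\F_2^4$ be the subspace of vectors with coordinate sum zero. A \emph{system} of type $\lambda$ is a finite set $Q\subset P_\lambda$ which is the disjoint union of pairs $R_i=(\fr_i,\fr'_i)$, $1\leq i\leq m$, and of sets $Q(y)$, $0\neq y\in\Omega$, subject to the following conditions, in which $\chi_i=\chi_{R_i}$.
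\begin{itemize}
\item[(S1)] If $p$ is odd, then $[R_1,\q]=0$ for both $\q\in R_2$. If $p=2$, then $\chi_1(F_\q)=1$ for all $\q\in R_2\cup R_3\cup R_4$, and $s_{\fr_1}(F_{\fr_2})\neq s_{\fr_1}(F_{\fr'_2})$.
\item[(S2)] For $\q\in Q(y)$ we have $(\chi_1(F_\q),\dots,\chi_m(F_\q))=y$. As $\q$ runs through $Q(y)$, the vector of the remaining coordinates of $[R_1,\q],\dots,[R_m,\q]$ runs through an affine basis of $\F_p^{m(d-1)}$.
\end{itemize}
Note that $\#Q\leq 2m+mp^m(\#\Sigma+2)$.

\begin{theorem}\label{system}
Every system is aspherical.
\end{theorem}

For the rest of this section let $Q$ be a system and $Q'=\bigcup_yQ(y)$. Let $V\subset H^1(G)$ be the subspace with basis $\chi_1,\dots,\chi_m$. Put $\chi_0=0$ for odd $p$, and $\chi_0=\chi_1+\dots+\chi_4$ for $p=2$. Then $\chi_0$ vanishes on $G_\q$ for all $\q\in Q'$. For $\chi=\sum n_i\chi_i\in V$ put $e_{\chi,a}=\sum n_ie_{R_i,a}$.

\begin{lemma}\label{functional}
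For $a\in E_0$ and $c=(c_\q)\in\F_p^Q$ there is a linear form $\Phi_{a,c}$ on $V\cup H^1(G)\subset H^2(G)$ with
\[
\Phi_{a,c}(\chi\cup\psi)=\sum_{\q\in Q}\inv_\q\big((e_{\chi,a}+c_\q\chi)|_{G_\q}\cup\psi|_{G_\q}\big)\qquad(\chi\in V,\ \psi\in H^1(G)).
\]
It depends linearly on $(a,c)$.
\end{lemma}

\begin{proof}
The right hand side is bilinear in $(\chi,\psi)$. Suppose that $\sum_i\chi_i\cup\psi_i=d\eta$ with $\eta\in C^1(G,\F_p)$. We have to show that the corresponding sum of right hand sides is zero. The terms involving $c$ contribute zero, since $d\eta$ is locally trivial. The cochain
\[
\sum_ie_{R_i,a}\cup\psi_i+a\cup\eta\ \in\ C^2(\cG,\mu_p)
\]
is a cocycle. It vanishes on $G_v$ for $v\in\Sigma$, because $G_v$ has trivial image in $G$ and $\eta(1)=0$. On $G_\q$, $\q\in Q$, it equals $\sum_ie_{R_i,a}\cup\psi_i$. The sum of its local invariants is zero by the reciprocity law, as required.
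\end{proof}

\begin{lemma}\label{rigid}
Let $a_1,\dots,a_m\in E_0$, $c,c'\in\F_p^Q$ and $1\leq j\leq m$. Assume that
\[
\sum_{\q\in Q}\inv_\q\Big(\big(\textstyle\sum_ie_{R_i,a_i}+c_\q\chi_j+c'_\q\chi_0\big)|_{G_\q}\cup\psi|_{G_\q}\Big)=0\qquad\text{for all }\psi\in H^1(G).
\]
Then all $a_i$ vanish, and there are $\alpha,\beta\in\F_p$, both zero if $\delta=0$, such that
\[
c_\q\chi_j+c'_\q\chi_0=\alpha\chi_j+\beta\chi_0\quad\text{on }G_\q\quad\text{for every }\q\in Q.
\]
\end{lemma}

\begin{proof}
The group $H^1(G)$ consists of the classes in $H^1(\cG)$ which are trivial at $\Sigma$. By Poitou--Tate duality, its annihilator in $\bigoplus_{\q\in Q}H^1(G_\q,\mu_p)$ is the image of $H^1(\cG,\mu_p)$. So there is a $b\in H^1(\cG,\mu_p)$ such that $e=b-\sum_ie_{R_i,a_i}$ satisfies
\[
e=c_\q\chi_j+c'_\q\chi_0\quad\text{on }G_\q\quad\text{for every }\q\in Q .
\]
In particular, $b$ is unramified at $Q'$. Using \eqref{kummer}, we may write
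\[
b=b_0+\sum_i\sum_{\p\in R_i^\circ}u_\p s_\p+\sum_iw_i\chi_i,
\]
with $b_0\in E$ and with all $w_i=0$ if $\delta=0$.

Let $y$ be a nonzero element of $\Omega_j=\{y\in\Omega\mid y_j=0\}$. For all $\q\in Q(y)$ we obtain
\[
0=e(F_\q)=\lambda(b_0)+\sum_iw_iy_i+\sum_i\sum_{\p\in R_i^\circ}u_\p s_\p(F_\q)-\sum_ie_{R_i,a_i}(F_\q).
\]
By (S2), all $a_i$ and all $u_\p$ vanish, and $\lambda(b_0)+\sum w_iy_i=0$. The space $\Omega_j$ has more than two elements, so an affine function vanishing on its nonzero vectors vanishes on all of it. Hence $b_0\in E_0$ and $\sum w_i\chi_i=\alpha\chi_j+\beta\chi_0$ for suitable $\alpha,\beta$, which we take to be zero if $\delta=0$. As $b_0$ vanishes on every $G_\q$, $\q\in Q$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{system}]
We verify the assumptions of Proposition~\ref{crit}.

\smallskip
\emph{Step 1.} Let $Q_j$ be the set of $\q\in Q$ for which $\chi_j|_{G_\q}$ is not a multiple of $\chi_0|_{G_\q}$. We claim that $Q_1,\dots,Q_m$ have a common element and cover $Q$.

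We have $Q(y)\subset Q_j$ whenever $y_j\neq0$. So $Q'$ is covered, and $y=(1,\dots,1)$ provides a common element. For odd $p$ we have $R_j\subset Q_j$. Let $p=2$. Then $\chi_0$ is ramified at all primes of all $R_i$, and (S1) gives $R_2\cup R_3\cup R_4\subset Q_1$. By (S1) and \eqref{link} we have $\chi_2(F_{\fr_1})=1$. Thus $\chi_1\cup\chi_2$ has nonzero invariants at $\fr_1$, $\fr_2$ and $\fr'_2$. By reciprocity it has a nonzero invariant at $\fr'_1$, so $\chi_2(F_{\fr'_1})=1$. Hence $R_1\subset Q_2$.

\smallskip
\emph{Step 2.} Let $\Delta\subset\F_p^Q$ be the space of constant vectors if $\delta=1$, and $\Delta=0$ otherwise. By reciprocity, $\Phi_{0,c}=0$ for $c\in\Delta$. We prove the following converse.
\begin{itemize}
\item[$(*)$] Let $(a,c)$ be such that for each $j$ there is $(a',c')$ with $\Phi_{a,c}(\chi_j\cup\psi)+\Phi_{a',c'}(\chi_0\cup\psi)=0$ for all $\psi\in H^1(G)$. Then $a=0$ and $c\in\Delta$.
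\end{itemize}
Indeed, Lemma~\ref{rigid} applies for each $j$. For odd $p$ we have $a_j=a$. For $p=2$ we have $a_j=a+a'$ and $a_i=a'$ for $i\neq j$. In both cases $a=0$. The lemma also shows that $c$ is constant on $Q_j$, with value zero if $\delta=0$. By Step~1, $c\in\Delta$.

Taking $(a',c')=0$ in $(*)$, we see that the $\Phi_{a,c}$ form a space of dimension $\dim E_0+\#Q-\delta=h$. Since $\dim H^2(G)\leq h$ by Lemma~\ref{dim}, we conclude that $V\cup H^1(G)=H^2(G)$ has dimension $h$, and that every linear form on $H^2(G)$ is some $\Phi_{a,c}$.

Now suppose that $\Phi_{a,c}$ vanishes on $V\cup U$. Then $\psi\mapsto\Phi_{a,c}(\chi_j\cup\psi)$ factors through $\psi\mapsto\chi_0\cup\psi$. Extending the resulting linear form from $\chi_0\cup H^1(G)$ to $H^2(G)$, we see that the assumption of $(*)$ holds. Hence $\Phi_{a,c}=0$. This proves $\dim(V\cup U)=h$.

\smallskip
\emph{Step 3.} It remains to show that $V\cup V\subset\chi_0\cup H^1(G)$.

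Let $p$ be odd. We need $\Phi_{a,c}(\chi_1\cup\chi_2)=0$ for all $(a,c)$, and we show that each local term vanishes. At $\q\in Q'$ both factors are unramified. At $\q\in R_2$ the first factor is zero by (S1). For $\q\in R_1$, (S1) and \eqref{kummer} give $s_\q(F_{\fr_2})=s_\q(F_{\fr'_2})$, since $\fr_2$ and $\fr_2'$ have the same type. So $\chi_2$ vanishes on $G_\q$ by \eqref{link}.

Let $p=2$, and suppose that $\Phi_{a,c'}$ vanishes on $\chi_0\cup H^1(G)$. Apply Lemma~\ref{rigid} with $j=1$, $c=0$ and all $a_i=a$. We get $a=0$ and $c'_\q\chi_0=\alpha\chi_1+\beta\chi_0$ on each $G_\q$. A prime of $Q_1$ shows that $\alpha=0$. So $c'_\q=\beta$ for all $\q\in R_1\cup\dots\cup R_4$. Elements of $V\cup V$ are locally trivial at all other places, and by reciprocity $\Phi_{a,c'}$ vanishes on $V\cup V$. This gives the required inclusion.
\end{proof}

\section{Proof of Theorems~\ref{main} and \ref{extra}}

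We have to find a system inside $T$. Let $\theta$ be as in Theorem~\ref{main}. In this section $x$ tends to infinity along some sequence. Implied constants may depend on $k$, $p$, $\Sigma$, $\theta$ and $\varepsilon$.

\begin{lemma}\label{sieve}
For each $x$, let $A,A',B\subset P_\lambda$ be disjoint sets, each consisting of $n$ primes of norm at most $x$, where $n/x^\theta\to\infty$. For a linear form $t\neq0$ on $\F_p^d$ and $R\in A\times A'$ put
\[
\sigma_R=\sum_{\q\in B}\exp\big(2\pi i\,t([R,\q])/p\big).
\]
Then $\sum_R|\sigma_R|=o(n^3)$.
\end{lemma}

\begin{proof}
Write $t=(w,u,a)$, $L=L_a$ and $r=[L:k]$. Let $\omega_R$ be the primitive ray class character of $L$ attached to $\exp(2\pi if_{R,t}/p)$. Each $\q\in B$ splits completely in $L$. Its chosen prolongation $\mathfrak Q$ has norm at most $x$, and $\sigma_R=\sum_{\q\in B}\omega_R(\mathfrak Q)$.

By Lemma~\ref{ram}, a given character occurs at most $\nu$ times among the $\omega_R$, where
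\[
\nu=1,\quad r\leq p(p-1)\quad\text{if }a\neq0;\qquad\qquad \nu=2n,\quad r\leq p-1\quad\text{if }a=0.
\]
A character of order $p$ of $G_L$ has bounded conductor exponent above $\Sigma$, and exponent at most one elsewhere. Hence, for $\omega_R\neq\omega_{R'}$, the product $\omega=\omega_R\overline{\omega}_{R'}$ is a nonprincipal character to a modulus which has norm $O(x^{4r})$ and boundedly many prime factors. We use the standard estimates for the entire function $L(s,\omega)$ (\cite{IK}, Chapter~5). Below, $\n$ runs over the integral ideals of $L$.

\smallskip
\emph{Case} (a). Let $\varepsilon>0$ be small. On the line $\operatorname{Re}s=\varepsilon$, the convexity bound gives $L(s,\omega)\ll x^{2r}(1+|s|)^{[L:\Q]}$. Moving the integral of $L(s,\omega)\Gamma(s)z^s$ to this line, we obtain
\[
\sum_\n\omega(\n)e^{-N\n/z}\ll x^{2r}z^\varepsilon\qquad(z\geq1).
\]
For $\omega_R=\omega_{R'}$ the same sum is $O(z)$. Expanding the square, we get for all complex numbers $\xi_R$
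\[
\sum_{N\n\leq z}\Big|\sum_R\xi_R\omega_R(\n)\Big|^2\ll\sum_\n e^{-N\n/z}\Big|\sum_R\xi_R\omega_R(\n)\Big|^2\ll(\nu z+n^2x^{2r}z^\varepsilon)\sum_R|\xi_R|^2 .
\]
The transposed matrix has the same operator norm. For a fixed integer $\ell\geq 1$ we have $\sigma_R^\ell=\sum_{N\n\leq x^\ell}b_\n\omega_R(\n)$, where the $b_\n$ do not depend on $R$ and $\sum|b_\n|^2\leq\ell!\,n^\ell$. Taking $z=x^\ell$, we find
\begin{equation}\label{moment}
\frac1{n^2}\sum_R\Big|\frac{\sigma_R}{n}\Big|^{2\ell}\ll\frac{\nu x^\ell}{n^{\ell+2}}+\frac{x^{2r+\ell\varepsilon}}{n^\ell}.
\end{equation}
If $a\neq0$, take $\ell=2(p^2-1)$. Then $\theta(\ell+2)=\ell$ and $\theta\ell>2(p^2-2)\geq2r$. If $a=0$, take $\ell=p^2-1$. Then $\theta(\ell+1)=\ell$ and $\theta\ell>p^2-2\geq2r$. In both cases the right hand side of \eqref{moment} tends to zero for small $\varepsilon$. H\"older's inequality finishes the proof.

\smallskip
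\emph{Case} (b). The $L$-function of the primitive character inducing $\omega$ is a factor of the zeta function of a cyclic extension of $L$. So its nontrivial zeros $\rho$ satisfy $1-\theta\leq\operatorname{Re}\rho\leq\theta$. The usual bound for the number of zeros in a horizontal strip of height one gives $\sum_\rho|\Gamma(\rho)|\ll\log x$. Moving the integral of $-(L'/L)(s,\omega)\Gamma(s)x^s$ to the line $\operatorname{Re}s=(1-\theta)/2$, we obtain
\[
\sum_\n\Lambda(\n)\omega(\n)e^{-N\n/x}\ll x^\theta\log x ,
\]
where $\Lambda$ is the von Mangoldt function of $L$. For $\omega_R=\omega_{R'}$ the same sum is $O(x)$.

We may discard from $B$ the $o(n)$ primes of norm below $x^{1/3}$. Then $\Lambda(\mathfrak Q)\gg\log x$ for $\q\in B$. Write $|\sigma_R|=\xi_R\sigma_R$ with $|\xi_R|=1$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_R|\sigma_R|\Big)^2\ll\frac{n}{\log x}\sum_\n\Lambda(\n)e^{-N\n/x}\Big|\sum_R\xi_R\omega_R(\n)\Big|^2\ll\nu n^3x+n^5x^\theta .
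\]
This is $o(n^6)$, because $\nu\leq2n$ and $\theta\geq1/2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{extra}]
Choose $\Sigma\supset S$. There are $O(x^{1/2})$ primes of degree greater than one and norm at most $x$, and there are only finitely many types. After shrinking $T$, we may therefore assume that $T$ consists of primes of degree one and that $T\subset P_\lambda$ for some $\lambda$. Choose a sequence of $x$ along which $\pi_T(x)/x^\theta\to\infty$. Call a set $B\subset\{\q\in T\mid N\q\leq x\}$, depending on $x$, \emph{large} if $\#B/x^\theta\to\infty$. We have the following selection principle.

\begin{quote}
Given large sets $A,A',B_1,\dots,B_J$, with $J$ fixed, there is a pair $R\in A\times A'$, depending on $x$, such that every fibre of each of the maps $[R,\,\cdot\,]\colon B_j\sm R\to\F_p^d$ is large.
\end{quote}

\noindent
To see this, replace the given sets by disjoint large subsets of a common cardinality $n$. Sum the estimate of Lemma~\ref{sieve} over all $t\neq0$ and all $B_j$. We find an $R$ for which all the character sums are $o(n)$. By Fourier inversion on $\F_p^d$, each fibre has $(p^{-d}+o(1))n$ elements.

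Apply the principle with all sets equal to $\{\q\in T\mid N\q\leq x\}$ to obtain $R_1$. Suppose that $R_1,\dots,R_{i-1}$ have been chosen, and that on the remaining primes of this set all fibres of
\[
\q\longmapsto([R_1,\q],\dots,[R_{i-1},\q])\in(\F_p^d)^{i-1}
\]
are large. Condition (S1) can be met by prescribing the values $[R_1,\fr_i]$ and $[R_1,\fr'_i]$. Take for $A$ and $A'$ fibres with these values, and for the $B_j$ all the fibres. The principle yields $R_i$, and the inductive assumption is preserved.

After $m$ steps, and for $x$ large enough, every element of $(\F_p^d)^m$ is the vector of symbols of some prime in $T$. So we can choose sets $Q(y)\subset T$ satisfying (S2), and we obtain a system $T_1=Q\subset T$. Theorem~\ref{system} and Proposition~\ref{unmark} now give Theorem~\ref{main}, and also assertion (ii) of Theorem~\ref{extra} for $\p\in S$. Assertions (i) and (iii) hold by construction.

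Finally, let $\q\in Q$. By \eqref{cft}, $\q$ ramifies in $K=k_Q^\Sigma(p)$. Since $G$ is torsion-free, the map from $\Gal(k_\q(p)|k_\q)\cong\Z_p\rtimes\Z_p$ to $G$ is injective on the inertia group. Its kernel therefore centralizes the inertia group. The Frobenius element acts on inertia by $N\q$, which has infinite order in $\Z_p^\times$, so the inertia group is its own centralizer. Hence the kernel is trivial and $K_\q=k_\q(p)$.
\end{proof}

\section{Proof of Theorem~\ref{generic}}

Fix any $\Sigma$ as in Section~2. For an aspherical set $Q$, let $Z(Q)$ be the set of primes in $P\sm Q$ which split completely in $k_Q^\Sigma(p)$. The first part of the next lemma is a variant of \cite{S2}, Proposition~2.1. The second is due to Ihara \cite{Ih}; we recall the short argument.

\begin{lemma}\label{enlarge}
Let $Q$ be aspherical.
\begin{itemize}
\item[\rm (i)] Every finite set $\tilde Q$ with $Q\subset\tilde Q\subset P\sm Z(Q)$ is aspherical.
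\item[\rm (ii)] The series $\sum_{\q\in Z(Q)}1/N\q$ converges.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $K$, $G$ and $I$ belong to $Q$. Since $G$ is torsion-free, the primes $\q\in\tilde Q\sm Q$ have infinite local degree in $K$, so $H^2(K_\q)=0$. By excision, the map
\[
H^2_\et\big((X\sm(\Sigma\cup Q))_K\big)\to H^2_\et\big((X\sm(\Sigma\cup\tilde Q))_K\big)
\]
is surjective. Hence, if we replace $Q$ by $\tilde Q$ in \eqref{res} and keep $K$, the restriction map remains injective for $i=2$. It clearly remains surjective for $i=1$. By \eqref{les}, $\cH^2_{\tilde Q}(I)=0$.

Let $\tilde G=\Gal(k^\Sigma_{\tilde Q}(p)|k)$ and let $N$ be the kernel of $\tilde G\to G$. Then $I=\Coind_N^{\tilde G}\F_p$. As $N$ is a pro-$p$ group, d\'evissage shows that $\cH^2_{\tilde Q}$ vanishes on all modules coinduced from $N$. The module of continuous functions $\tilde G\to\F_p$ is one of these.

(ii) Let $F$ run through the finite subextensions of $K|k$. For $1<s\leq2$, the Hadamard factorization of $\zeta_F$ gives
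\[
[F:k]\sum_{\q\in Z(Q)}\frac{\log N\q}{N\q^s}\leq-\frac{\zeta_F'}{\zeta_F}(s)\leq\frac1s+\frac1{s-1}+\frac12\log|d_F| ,
\]
since the zeros and the gamma factors contribute negatively. The extension $K|k$ is infinite, tamely ramified and unramified outside $Q$, so $\log|d_F|/[F:k]$ is bounded. Divide by $[F:k]$, let $[F:k]\to\infty$, and then let $s\to1$.
\end{proof}

\begin{lemma}\label{cheb}
Let $\cS$ be a set of primes of $k$ with the following two properties.
\begin{itemize}
\item[\rm (1)] For every finite Galois extension of $k$, each conjugacy class of the Galois group is the Frobenius class of infinitely many primes in $\cS$.
\item[\rm (2)] The set $\cS\cap Z(Q)$ is finite for every aspherical $Q$.
\end{itemize}
Then there is an aspherical set $\tilde Q\subset\cS$ with $\cS\cap Z(\tilde Q)=\varnothing$.
\end{lemma}

\begin{proof}
We work with the type $\lambda=0$, that is, with primes which split completely in $L=k(\mu_p,\sqrt[p]{E})$. Let $R_1,\dots,R_j$ be disjoint pairs. As $L|k$ is unramified outside $\Sigma$, Lemma~\ref{ram} shows that the character $\sum_if_{R_i,t_i}$ of $G_L$ is nonzero unless all $t_i$ vanish. By (1), every element of $(\F_p^d)^j$ is therefore the vector of symbols of infinitely many $\q\in\cS$ of type $0$, for a suitable prolongation of $\q$. We may choose the prolongation of a prime when we pick it; by \eqref{les}, asphericity does not depend on these choices. Picking the primes one after the other, we obtain a system $Q\subset\cS$. It is aspherical by Theorem~\ref{system}.

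For each of the finitely many $\p\in\cS\cap Z(Q)$, the character $s_\p$ is nonzero on $G_L$. By (1) and (2) there is a prime $\q\in\cS\sm Z(Q)$ of type $0$ with $s_\p(F_\q)\neq0$. By \eqref{cft}, $\p$ does not split completely in $k^\Sigma_{\{\q\}}(p)$. Adding these primes $\q$ to $Q$, we obtain a set $\tilde Q$ which is aspherical by Lemma~\ref{enlarge}\,(i) and has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
For aspherical $Q$, let $\mathcal A(Q)$ be the collection of all sets of primes which contain $Q$ and do not meet $Z(Q)$. If $S\in\mathcal A(Q)$ is finite, then $S\cap P$ is aspherical by Lemma~\ref{enlarge}\,(i). The primes outside $\Sigma\cup P$, which exist only for odd $p$, are irrelevant by \cite{S1}, Lemma~4.1. So $X\sm S$ is a $K(\pi,1)$ for $p$ by Proposition~\ref{unmark}.

Form a random set $\cS$ by including each prime $\p$ independently with probability $1/N\p$. By Chebotarev's theorem, Lemma~\ref{enlarge}\,(ii) and the two Borel--Cantelli lemmas, $\cS$ almost surely satisfies the countably many conditions in Lemma~\ref{cheb}. Hence the countable union of the events $\mathcal A(Q)$ has probability one. Given $\varepsilon>0$, choose finitely many of them whose union $\mathcal A$ has probability greater than $1-\varepsilon$. Let $Z$ be the union of the corresponding sets $Z(Q)$.

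Let $\mathcal A_z\supset\mathcal A$ be the event obtained by replacing each $Z(Q)$ with its subset of primes of norm at most $z$. It involves only finitely many primes. The number of ideals of norm at most $x$ is asymptotic to a constant multiple of $x$, so the set of $\m$ with $V(\m)\in\mathcal A_z$ has a natural density, equal to the probability of $\mathcal A_z$. If $V(\m)\in\mathcal A_z\sm\mathcal A$, then $\m$ is divisible by some $\p\in Z$ with $N\p>z$. Such ideals have upper density
\[
\ll\sum_{\p\in Z,\ N\p>z}1/N\p,
\]
which tends to zero as $z\to\infty$. Thus the ideals with $V(\m)\in\mathcal A$ have lower density at least $1-\varepsilon$.
\end{proof}

\section{Counterexamples}

We finish by showing that some growth condition on $T$ is necessary.

\begin{proposition}\label{counter}
For odd $p$ let $k=\Q(\sqrt2)$, and for $p=2$ let $k=\Q(\zeta_7+\zeta_7^{-1})$. Let $T$ be the set of primes $q\O_k$, where $q\equiv1\bmod p$ is a rational prime which is inert in $k$. Then
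\[
\pi_T(x)\asymp x^{1/[k:\Q]}/\log x,
\]
but there is no finite subset $T_1\subset T$ for which $Y=X\sm T_1$ is a $K(\pi,1)$ for $p$.
\end{proposition}

\begin{proof}
The first assertion follows from the prime number theorem for arithmetic progressions. The group $\Gamma=\Gal(k|\Q)$ has order prime to $p$ and acts on $Y$. By the Schur--Zassenhaus theorem, its outer action on $\Pi=\pi_1(Y)(p)$ lifts to an action. Both fields have narrow class number one, so $\Pi^{\mathrm{ab}}/p$ is a quotient of $\prod_{q\in T_1}(\O_k/q)^\times/p$. On the factor belonging to $q$, the group $\Gamma$ acts through powers of the map $u\mapsto u^q$, hence trivially. An automorphism of order prime to $p$ of a pro-$p$ group is trivial if it is trivial on the Frattini quotient. So $\Gamma$ acts trivially on $\Pi$ and on all $H^i(\Pi)$. As the maps $\phi_i$ are equivariant, it suffices to show that $\Gamma$ acts nontrivially on some $H^i_\et(Y)$.

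For $p=2$ we have $H^4_\et(Y)\cong\bigoplus_{v\mid\infty}H^4(k_v)$ (\cite{Mi}, II \S\S2--3), and $\Gamma$ permutes the three summands. For odd $p$, the group $H^2_\et(Y)$ naturally contains the dual of
\[
\ker\Big(\O_k^\times/p\longrightarrow\prod_{q\in T_1}(\O_k/q)^\times/p\Big),
\]
by \cite{S3}, Theorem~4.1. The fundamental unit $u=1+\sqrt2$ satisfies $u^{q+1}\equiv-1\bmod q$. Its order modulo $q$ is thus prime to $p$, and $u$ defines a nonzero element of this kernel. The generator of $\Gamma$ sends this element to its inverse.
\end{proof}

\end{document}
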